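\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\N{\mathcal{N}}
\def\Q{\mathcal{Q}}
\def\T{\mathcal{T}}

\title{\bf Optimal $t$-coverings with large blocks and bounded index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Fisher's inequality implies that, for fixed $t$ and $\lambda$, a $t$-$(v,k,\lambda)$ design with $v>k$ has $v$ at least of order $k^2$. Its generalisations improve the Sch\"onheim bound for coverings when $v<k^2$. The general existence theorems for designs, on the other hand, require $v$ to be at least exponential in $k$. We show that, for fixed $t$ and every $k>t$, there is a $t$-$(v,k,(t+1)!)$ design with $k<v\leq k^{O(\log k)}$. We also show that, when $t!$ divides $\lambda$, the Sch\"onheim bound is correct to within a factor $1+v^{-1/5}$ for all $v\geq k^{C\log k}$, where $C$ depends only on $t$. The construction is algebraic and does not use the nibble.
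\end{abstract}

\section{Introduction}

Let $t$, $v$, $k$ and $\lambda$ be positive integers with $2\leq t<k\leq v$. A \emph{$t$-$(v,k,\lambda)$ covering} consists of a set of $v$ \emph{points} and a multiset of $k$-sets of points, called \emph{blocks}, such that every $t$-set of points lies in at least $\lambda$ blocks. It is a \emph{design} if every $t$-set lies in exactly $\lambda$ blocks. We call $\lambda$ the \emph{index}, and write $C_\lambda(v,k,t)$ for the least number of blocks in a covering. Counting gives
\begin{equation}\label{eq:count}
C_\lambda(v,k,t)\geq\lambda\tbinom vt\big/\tbinom kt,
\end{equation}
with equality precisely when a design exists. The Sch\"onheim bound \cite{Sch} refines \eqref{eq:count} by rounding, and agrees with it when the divisibility conditions for a design hold. We are concerned with how large the blocks can be when these bounds are attained, for fixed $t$ and $\lambda$.

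The known obstructions come from Fisher's inequality \cite{Fis}. Applied to the blocks through $t-2$ points of a design with $v>k$, it gives
\[\lambda(v-t+1)\geq(k-t+2)(k-t+1).\]
Ray-Chaudhuri and Wilson \cite{RayWil} extended Fisher's inequality to higher $t$. Horsley \cite{Hor} and Horsley and Singh \cite{HorSin} carried these inequalities over to coverings and so improved on the Sch\"onheim bound. Their improvements occur only when $v<k^2$.

At the other extreme, R\"odl \cite{Rod} showed that \eqref{eq:count} is asymptotically correct for fixed $k$. Keevash \cite{Kee} showed that designs exist for all sufficiently large $v$ satisfying the divisibility conditions, and further proofs were given in \cite{GKLO,DelPos,Kee2}. These proofs run a nibble or a random greedy process on a hypergraph with edges of size $\binom kt$, and the bounds on $v$ that they yield are at least exponential in $k$.

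Little is known between these ranges. For $t\leq3$, finite geometries give designs of index one with $v$ polynomial in $k$ for special $k$. Kuperberg, Lovett and Peled \cite{KLP} obtained designs with large blocks for all $t$, but their index is not bounded. For $t\geq4$ we know of no earlier family of designs with bounded index in which $k$ grows faster than a power of $\log v$. Our main result provides such families.

\begin{theorem}\label{thm:main}
For each $t\geq2$ there is a constant $C$ with the following property. For every $k>t$ there is an integer $Q$, with $k<Q\leq k^{C\log k}$, such that a $t$-$(Q^n+t-2,k,(t+1)!)$ design exists for every integer $n\geq C$.
\end{theorem}

So for every $k$ the Sch\"onheim bound is attained, with an index independent of $k$, at some $v$ with $k<v\leq k^{O(\log k)}$. Equivalently, the blocks can have size $\exp(\Omega(\sqrt{\log v}))$. Part of the construction also gives a bound for all larger $v$.

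\begin{theorem}\label{thm:all}
For each $t\geq2$ there is a constant $C$ such that, if $k>t$, $v\geq k^{C\log k}$ and $t!$ divides $\lambda$, then
\[C_\lambda(v,k,t)\leq(1+v^{-1/5})\,\lambda\tbinom vt\big/\tbinom kt.\]
\end{theorem}

For comparison, the standard construction from polynomials leaves a proportion of order $1/k$ of the $t$-sets uncovered, however large $v$ is.

Our results fall short of a full answer in three ways. We do not reach index one, and our designs may have repeated blocks. We obtain exact designs only for a sequence of values of $v$. Finally, our bound on $v$ is quasipolynomial rather than polynomial.

In the next section we outline the proof and prepare some tools. In Sections~\ref{sec:tile} and~\ref{sec:bases} we decompose the bases of a vector space and prove Theorem~\ref{thm:all}. Section~\ref{sec:near} turns this decomposition into a design with a sparse remainder. Sections~\ref{sec:signed} and~\ref{sec:absorb} remove the remainder and prove Theorem~\ref{thm:main}.

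\section{Strategy and preliminary results}

We label the points with vectors over a finite field. Linearly independent $t$-sets can then be covered one $t$-dimensional subspace at a time. In each subspace we use orbits of a group defined by the cyclotomic class of the determinant, in the spirit of Wilson's difference families \cite{Wil72}. This reduces the problem to tiling a cyclic group with sumsets. We cover most dependent $t$-sets with blocks from other labellings. What remains is written as a signed sum of blocks, and the negative terms are cancelled by local changes.

The idea of an algebraic template that absorbs a sparse remainder is due to Keevash \cite{Kee}, and the gadgets in this section are adapted from \cite{Kee2}. Here, however, the template covers almost everything, and every local change has size polynomial in the order of the field.

From now on $t$ is fixed, and constants depend only on $t$ unless we say otherwise. An \emph{edge} is a $t$-set and a \emph{clique} is a $k$-set. We work with integer vectors indexed by edges. We identify a clique with the sum of its edges, and a multiset of cliques with the sum of its members. A \emph{signed sum} of cliques is a sum $\sum_i\pm K_i$ in which cliques may be repeated. A vector $J$ is \emph{divisible} if $\binom{k-i}{t-i}$ divides $\sum_{e\supseteq I}J(e)$ for every $i$-set $I$ with $i\leq t$. Cliques are divisible. Let
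\[N=\prod_{i=0}^t\tbinom{k-i}{t-i}=k^{O(1)}.\]

If $v\equiv t-1\pmod{t!N}$, then the all-ones vector $\mathbf1$ on $v$ points is divisible, because $v-t+1$ divides $(t-i)!\binom{v-i}{t-i}$ for $i<t$. By \cite{Kee}, designs of index one exist for all sufficiently large such $v$. Since $C_\lambda(v,k,t)$ is nondecreasing in $v$, both of our theorems follow when $k$ is bounded (take $Q=t!N+1$). This is our only use of that theorem, and \emph{we assume from now on that $k$ is large}.

\begin{lemma}\label{lem:int}
\begin{itemize}[nosep]
\item[(a)] On a set of at least $k+t$ vertices, every divisible vector is a signed sum of cliques.
\item[(b)] If $e$ is an edge in a $(k+t)$-set $Z$, then $Ne$ is a signed sum of $k^{O(1)}$ cliques in $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a), which holds for all $0\leq t<k$, is the theorem of Graver and Jurkat \cite{GraJur} and Wilson \cite{Wil73}.

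For (b), index each clique in $Z$ by its complement. The inclusion matrix $A$ of edges against cliques is then the adjacency matrix of a Kneser graph, whose eigenvalues are $\theta_i=(-1)^i\binom{k-i}{t-i}$ for $0\leq i\leq t$ (see \cite[\S9.4]{GodRoy}). From $\prod_i(A-\theta_iI)=0$ we see that $NA^{-1}$ is an integer matrix. Its entries have magnitude at most $N$, since $|\theta_i|\geq1$.
\end{proof}

We use polynomial interpolation in the following form. Let $A$ be a set of at least $t$ elements of a finite field, and let $W$ be a vector space over that field. Then the graphs in $A\times W$ of the polynomials of degree less than $t$ with coefficients in $W$ cover each edge with distinct first coordinates exactly once. The same is true if a fixed function $A\to W$ is added to all of them.

In particular, let $K$ be a clique. Write its vertices as $(a,0)$, where $a$ runs over $k$ elements of a finite field, and adjoin new vertices $(a,s)$ for all $s\neq0$. For a polynomial $P$, let $K_P$ consist of the vertices $(a,P(a))$. Call $K_P$ \emph{high} if $P$ is monic of degree $t$, and \emph{low} if $P$ is nonzero of degree less than $t$. Each edge with distinct first coordinates lies in exactly one high clique, and in exactly one of $K$ and the low cliques. Hence
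\begin{equation}\label{eq:expand}
K=\sum_{\rm high}K_P-\sum_{\rm low}K_P.
\end{equation}
We call this \emph{expanding} $K$. A high clique has at most $t$ vertices in $K$, and a low clique has at most $t-1$.

\begin{lemma}\label{lem:resolve}
Let $J=\sum_i\pm K_i$ have nonnegative entries, and call the vertices of the $K_i$ \emph{old}. Then $J=\Psi-\Theta$, where $\Psi$ and $\Theta$ are multisets of cliques on old and new vertices, and the following hold.
\begin{itemize}[nosep]
\item[(i)] The cliques in $\Theta$ are edge-disjoint, and each has at most $t-1$ old vertices.
\item[(ii)] Each clique in $\Theta$ is assigned to some $K_i$ and has an \emph{anchor}. This is a set of at most $t$ vertices of $K_i$ that contains all the old vertices of the clique.
\item[(iii)] If two edges of cliques in $\Theta$ have the same new vertices, then those cliques have the same anchor.
\item[(iv)] Each $K_i$ is assigned $k^{O(1)}$ cliques, and each new vertex lies in $k^{O(1)}$ cliques of $\Psi$ and $\Theta$.
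\end{itemize}
\end{lemma}

\begin{proof}
We expand over a field of order between $k$ and $2k$. First expand each $K_i$, using new vertices of \emph{level 1}. Then expand each resulting clique, using new vertices of \emph{level 2}. A clique from the second round is assigned to the $K_i$ from which it descends. Its anchor is the set of old vertices of its parent.

Call an edge \emph{early} if it has no vertex of level 2. Each clique now contains at most one early edge, and every other edge that occurs lies in exactly one positive and one negative clique. Since $J$ is nonnegative, we can pair each negative clique $K^-$ through an early edge $e$ with a different positive clique $K^+$ through $e$. These two cliques come from different expansions, so $K^+\cap K^-=e$.

For each pair, expand $K^+$ and $K^-$ using new vertices of \emph{level 3}. Identify vertices so that the two high cliques through $e$ become a single clique $K_e$, and so cancel. The two expansions share only the vertices of $K_e$. The negative cliques that arise from $K^+-K^-$ are the low cliques of $K^+$ and the high cliques of $K^-$ other than $K_e$. They are edge-disjoint, because the latter contain no edge of $K_e$. Their only edges without a vertex of level 3 are the edges of $K^-$ other than $e$. Give them the assignment and anchor of $K^-$. Their old vertices lie in $e$, so (ii) holds.

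Let $\Psi$ and $\Theta$ be the final positive and negative cliques. The cliques in $\Theta$ are edge-disjoint and each of their edges has a vertex of level 2 or 3, which gives (i). Two such edges with the same new vertices either share a vertex of level 3 and come from the same pair, or have no such vertex and come from the same second-round expansion. This gives (iii). Each expansion has size $k^{O(1)}$ and each clique is in at most one pair, which gives (iv).
\end{proof}

We also need two standard probabilistic facts. First, if independent random variables take values in $[0,b]$ and their sum has mean at most $b$, then
\begin{equation}\label{eq:chern}
\Pr(\text{the sum exceeds }b\log^2v)\leq e^{2-\log^2v}.
\end{equation}
Second, consider finitely many events determined by independent variables. Suppose that, for each event, the probabilities of all events sharing a variable with it (itself included) sum to at most $\frac14$. Then, by the Local Lemma \cite{ErdLov}, with positive probability none of the events occurs.

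\section{Tiling a cyclic group}\label{sec:tile}

Let $G$ be an abelian group, let $h\in G$ and let $w:\{1,\ldots,k\}\to G$. The multiset of the elements $h+\sum_{a\in T}w(a)$, where $T$ runs over the $t$-subsets of $\{1,\ldots,k\}$, is a \emph{tile}. If vertices are given weights in $G$ and each edge is mapped to the sum of its weights, then each clique is mapped to a tile. The use of extra coordinates in the next proof is related to the method of Gruslys, Leader and Tan \cite{GLT}.

\begin{lemma}\label{lem:tile}
There is a cyclic group $\Lambda$, of order at most $k^{O(\log k)}$ and divisible by $N$, that can be partitioned into tiles.
\end{lemma}

\begin{proof}
\emph{A packing.} By the theorem of Bose and Chowla \cite{BosCho}, there are $k$ integers in $[1,(2k)^t]$ whose $t$-fold sums are distinct. So, for every $g$ with $t(2k)^t<g\leq2t(2k)^t$, the group $\Z_g$ contains a tile with no repeated elements. It occupies a proportion at least $\alpha$ of $\Z_g$, where $\alpha>0$ is a constant.

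Let $A$ be a large constant and let $r=\lceil A\alpha^{-1}\log k\rceil$. Since $k$ is large, we can choose distinct primes $g_0,\ldots,g_r$ in this range. Let $S_i$ be such a tile in $\Z_{g_i}$, and put
\[G=\Z_{g_1}\times\cdots\times\Z_{g_r},\qquad H=G\times\Z_{N^t},\qquad\Lambda=H\times\Z_{g_0}.\]
The prime factors of $N$ are at most $k$, so $\Lambda$ is cyclic, and its order is as required.

For each $i\geq1$, the elements $h\in G$ for which $i$ is least with $h_i\in S_i$ can be partitioned into translates of $S_i$ along the $i$th coordinate. Call these the \emph{standard} tiles. The set $Z$ of uncovered elements satisfies $1\leq|Z|\leq k^{-A}|G|$. Copies of the standard tiles partition all of $\Lambda$ except $Z\times\Z_{N^t}\times\Z_{g_0}$.

\emph{An absorber.} Let $X_1,\ldots,X_t$ be disjoint copies of $\{0,\ldots,N-1\}$, and let $J$ be the sum of the edges with one vertex in each $X_i$. Take further vertices $y_1,\ldots,y_t$, a further $k$-set $Y$, and a $(k-t)$-subset $Y'$ of $Y$. For each edge $\{x_1,\ldots,x_t\}$ of $J$, add the $2^t$ cliques $\{z_1,\ldots,z_t\}\cup Y'$ with $z_i\in\{x_i,y_i\}$, each with sign $(-1)^m$ where $m$ is the number of $y_i$ used. Edges meeting $Y'$ cancel, and an edge containing some $y_i$ receives a multiple of $N$. So the total is congruent to $J$ modulo $N$. Correct each edge $e$ by applying Lemma~\ref{lem:int}(b) in $e\cup Y$. Then $J$ is a signed sum of $k^{O(1)}$ cliques, each having at most one vertex in each $X_i$. Write $J=\Psi-\Theta$ as in Lemma~\ref{lem:resolve}.

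Fix $z\in Z$. Choose $c_1,\ldots,c_{t-1}\in G$ uniformly at random and let $c_t=z-c_1-\cdots-c_{t-1}$. Give $x\in X_i$ the weight $(c_i,xN^{i-1})\in H$. Give every other vertex the weight $(c,0)$, with $c\in G$ uniform and independent. Then the edges of $J$ are mapped bijectively to $\{z\}\times\Z_{N^t}$.

Each edge of $\Theta$ has a new vertex, so the $G$-component of its image is uniform. The difference between these components for two distinct edges of $\Theta$ is also uniform. This is clear if the edges differ outside $\bigcup_iX_i$. Otherwise, by Lemma~\ref{lem:resolve}(iii), their old vertices form distinct subsets of equal size of one anchor. The difference is then $\sum_i\epsilon_ic_i$ for a nonconstant $\epsilon\in\{0,\pm1\}^t$. So some $c_i$ with $i<t$ has coefficient $\pm1$ or $\pm2$ once $c_t$ is eliminated, and $|G|$ is odd.

For each $(z,y)\in Z\times\Z_{g_0}$ in turn we choose such a weighting, giving multisets $\Psi_{z,y}$ and $\Theta_{z,y}$ of tiles in $H$. We require the $G$-components of all the elements of all the $\Theta_{z,y}$ to lie in distinct standard tiles. At each step, $Z$ and the standard tiles already met occupy a proportion at most $k^{O(1)-A}$ of $G$. Also, at most $r\binom kt^2$ elements of $G$ are differences within a standard tile, and $|G|\geq k^A$. So a random weighting fails with probability at most $k^{O(1)-A}$, where the implied constant does not depend on $A$. Choose $A$ so that this is less than 1.

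\emph{The exchange.} Let $R\in\Theta_{z,y}$. Let $X\subseteq H$ be the union of the copies of standard tiles that meet $R$, and let $S$ be a translate of $S_0$ containing $y$. The set $X\times S$ is a union of tiles of our packing of $\Lambda$. Replace these with the tiles $R\times\{s\}$ for $s\in S$ and the tiles $\{x\}\times S$ for $x\in X\setminus R$. The sets $X$ for different $R$ are disjoint, so we can do this for every $z$, $y$ and $R$.

The packing now contains $R\times\{y\}$ for every $R\in\Theta_{z,y}$. Replacing these with the tiles $R\times\{y\}$ for $R\in\Psi_{z,y}$ covers, in addition, each element of $\{z\}\times\Z_{N^t}\times\{y\}$ once. Doing this for every $(z,y)$ completes the partition.
\end{proof}

\section{Decomposing the bases of a vector space}\label{sec:bases}

By Linnik's theorem \cite{Lin}, there is a prime $p\equiv-1\pmod{t!|\Lambda|}$ with $p\leq k^{O(\log k)}$. For the rest of the paper, $Q=p^2$ and $F=\F_Q$. Note that $p>k$ and $Q\equiv1\pmod{t!N}$. We regard $1,\ldots,k$ as elements of the subfield $\F_p$, and we regard bases as unordered sets.

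\begin{lemma}\label{lem:bases}
There is a multiset $\D$ of cliques in $F^t$ that covers each basis of $F^t$ exactly $t!$ times and covers no other edge. Each member of $\D$ is the image, under an invertible linear map, of a set
\begin{equation}\label{eq:block}
\{\omega_a(1,a,\ldots,a^{t-1}):1\leq a\leq k\}\qquad\text{with }\omega_1,\ldots,\omega_k\in F^*.
\end{equation}
\end{lemma}

\begin{proof}
The group $F^*/\F_p^*$ is cyclic of order $p+1$, so there is a surjective homomorphism $\chi:F^*\to\Lambda$ that is zero on $\F_p^*$. As $\chi(-1)=0$, each basis $B$ has a well-defined \emph{class} $\chi(\det B)$.

Take a partition of $\Lambda$ into tiles. For each tile, given by $h$ and $w$, choose $\omega_a$ with $\chi(\omega_a)=w(a)$ and let $b_a=\omega_a(1,a,\ldots,a^{t-1})$. Vandermonde determinants lie in $\F_p^*$. So, for each $t$-set $T$, the set $b_T=\{b_a:a\in T\}$ is a basis of class $\sum_{a\in T}w(a)$. Put the clique $\{gb_1,\ldots,gb_k\}$ in $\D$ once for each $g\in GL_t(F)$ with $\chi(\det g)=h$.

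Let $B$ be a basis of class $\sigma$. For a given tile and $T$, exactly $t!$ elements $g\in GL_t(F)$ map $b_T$ onto $B$, and they all have $\chi(\det g)=\sigma-\sum_{a\in T}w(a)$. This equals $h$ for exactly one choice of the tile and $T$.
\end{proof}

For each $n\geq t$, fix a copy of $\D$ in every $t$-dimensional subspace of $F^n$, and let $\T$ be the union of these copies. Then $\T$ covers each linearly independent edge exactly $t!$ times and covers no other edge.

\begin{proof}[\rm\bf Proof of Theorem~\ref{thm:all}]
We may assume that $\lambda=t!$ and that $v$ exceeds a large constant power of $Q$. Take $n$ maximal with $Q^n\leq\sqrt v$, and let $M=Q^n-1$. By \cite{BHP}, there is a prime $q\geq v/M\geq M$ with $Mq=(1+O(v^{-0.23}))v$.

Take $(F^n\setminus\{0\})\times\F_q$ as the point set, and embed the first factor in $\F_q$ as a set. The graphs of the polynomials over $\F_q$ of degree less than $t$ cover each edge with distinct first coordinates exactly once. Place a copy of $\T$ on each graph. This covers each edge with linearly independent first coordinates $t!$ times, using at most $t!\binom{Mq}t/\binom kt$ blocks.

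The remaining edges form a proportion $O(Q^t/M)$ of all edges. Cover each of them with $t!$ further blocks. Since $k^tQ^t/M\leq v^{-1/4}$, the result follows from the monotonicity of $C_\lambda(v,k,t)$ in $v$.
\end{proof}

\section{Covering the dependent edges}\label{sec:near}

Let $n$ be at least a large constant, and let $V$ be a set of $v=Q^n+t-2$ points. Thus $v\equiv t-1\pmod{t!N}$, and any factor $Q^{O(1)}$ is at most a small power of $v$.

A \emph{labelling} is a map $\pi:V\to F^n$ that takes each nonzero value once and takes the value zero $t-1$ times. A set of points is \emph{$\pi$-independent} if its labels are distinct and linearly independent, and is \emph{$\pi$-dependent} otherwise. We write $\T(\pi)$ for the copy of $\T$ on $V$ given by $\pi$.

Given labellings $\pi_0,\ldots,\pi_t$, call a $t$-dimensional subspace $E$ of $F^n$ \emph{$j$-spoiled} if some edge whose $\pi_j$-labels form a basis of $E$ lies in a block of $\T(\pi_i)$, for some $i\neq j$, that contains a $\pi_j$-dependent edge.

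\begin{lemma}\label{lem:labels}
There are labellings $\pi_0,\ldots,\pi_t$ such that
\begin{itemize}[nosep]
\item[(a)] every edge is $\pi_j$-independent for some $j$; and
\item[(b)] for each $j$, every $(t-1)$-dimensional subspace lies in at most $v^{3/4}$ $j$-spoiled subspaces.
\end{itemize}
\end{lemma}

\begin{proof}
Choose the labellings independently and uniformly at random. Then (a) fails with probability at most $v^t(Q^{O(1)}/v)^{t+1}<\frac12$.

For (b), fix $\pi_j$, an index $i\neq j$ and a $(t-1)$-dimensional subspace $H$. Consider the edges whose $\pi_j$-labels form a basis of some $E\supset H$. Call such an edge \emph{hit} if it lies in a block of $\T(\pi_i)$ that contains a $\pi_j$-dependent edge.

There are fewer than $v$ choices for $E$, and the sets $E\setminus H$ are disjoint. So these edges can be split into $Q^{O(1)}\sqrt v$ \emph{batches} of at most $\sqrt v$ edges, where the edges $f$ in a batch contain a common set $I$ and their \emph{petals} $f\setminus I$ are nonempty and disjoint.

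Fix a batch and expose $\pi_i$ on $I$. If $I$ is $\pi_i$-dependent, then no edge of the batch is hit. Otherwise take the edges $f$ in turn, skipping any whose petal contains an exposed point. Expose $\pi_i$ on the petal of $f$, and then expose the points whose labels lie in
\[R=\langle\pi_i(f)\rangle\setminus\langle\pi_i(I)\rangle.\]
Call the step \emph{bad} if one of the following occurs.
\begin{itemize}[nosep]
\item Some vector in $R$ labels a point exposed before this step.
\item Some point exposed in this step lies in another petal of the batch.
\item The set $I\cup\pi_i^{-1}(R)$ contains a $\pi_j$-dependent edge.
\end{itemize}
Any $t$ points of a block of $\T(\pi_i)$ are $\pi_i$-independent, so a block through $f$ lies in $I\cup\pi_i^{-1}(R)$. Hence $f$ is not hit unless it is skipped or its step is bad.

Only $O(Q^t\sqrt v)$ points are ever exposed. Each vector in $R$ is a linear combination involving a newly exposed label, so the first event has conditional probability at most $Q^{O(1)}/\sqrt v$. If it does not occur, then the points of $\pi_i^{-1}(R)\setminus f$ are uniformly random distinct unexposed points. The second event then has probability at most $Q^{O(1)}/\sqrt v$. Since $f$ is $\pi_j$-independent, the third event requires the $\pi_j$-label of one of these random points to lie in the span of those of at most $t-1$ earlier points of $f\cup\pi_i^{-1}(R)$. This has probability at most $Q^{O(1)}/v$.

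It follows that a batch has $m=\lceil v^{1/8}\rceil$ or more bad steps with probability at most $(eQ^{O(1)}/m)^m\leq2^{-m}$. Each bad step accounts for at most $1+Q^t$ edges that are hit or skipped. There are $v^{O(1)}$ batches over all $i$, $j$ and $H$. So, with probability greater than $\frac12$, there are at most $Q^{O(1)}v^{5/8}$ hit edges for each $j$ and $H$. This gives (b).
\end{proof}

Fix these labellings.

\begin{lemma}\label{lem:near}
There is a multiset $\N$ of cliques in $V$ with the following properties.
\begin{itemize}[nosep]
\item[(a)] The vector $J=(t+1)!\,\mathbf1-\N$ is nonnegative and divisible, and each $(t-1)$-set lies in at most $v^{4/5}$ edges of its support.
\item[(b)] $\N$ contains the multiset sum, over all $j$ and all $E$ that are not $j$-spoiled, of the blocks of $\T(\pi_j)$ with labels in $E$.
\end{itemize}
\end{lemma}

\begin{proof}
Take one of the $t+1$ cyclic shifts of the order $0,\ldots,t$. Call a block of $\T(\pi_i)$ \emph{special} if it contains an edge that is $\pi_j$-dependent for every $j$ earlier than $i$. In particular, all blocks of the first labelling are special. Keep each special block that shares no edge with a special block of a later labelling. The kept blocks through an edge all come from one labelling, so each edge is covered at most $t!$ times.

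If $E$ is not $j$-spoiled, then every special block of $\T(\pi_j)$ with labels in $E$ is kept. This is because a special block of a later labelling contains a $\pi_j$-dependent edge.

Now let $e$ be an edge and let $j$ be the first index for which $e$ is $\pi_j$-independent. All $t!$ blocks of $\T(\pi_j)$ through $e$ are special. So $e$ is covered $t!$ times unless $\langle\pi_j(e)\rangle$ is $j$-spoiled. By Lemma~\ref{lem:labels}(b), each $(t-1)$-set lies in at most $(t+1)Q^tv^{3/4}\leq v^{4/5}$ edges that are $\pi_j$-independent and span a $j$-spoiled subspace for some $j$.

Let $\N$ be the sum of the kept blocks over the $t+1$ orders. Then (a) holds because $\mathbf1$ is divisible, and (b) holds because each $j$ comes first in one order.
\end{proof}

\section{Sparse signed decompositions}\label{sec:signed}

We next write $J$ as a signed sum of cliques in which no small set is used too often. We work modulo $N$ and move the vector onto smaller and smaller sets of new vertices, much as in iterative absorption \cite{GKLO}.

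For the induction, the next lemma allows any \emph{strength} $s\leq t$. In strength $s$, edges are $s$-sets, cliques are $(k-t+s)$-sets, and divisibility is defined with these parameters. All the relevant binomial coefficients divide $N$, so divisibility makes sense modulo $N$.

\begin{lemma}\label{lem:move}
Let $0\leq s\leq t$ and $0<\epsilon\leq\frac12$, and let $v$ exceed a power of $k$ that is sufficiently large in terms of $t$ and $\epsilon$. Let $J$ be a divisible vector of strength $s$ modulo $N$ on a set $X$ of at most $v^2$ vertices. Let $d(I)$ be the number of edges in its support that contain $I$. Suppose that $1\leq u\leq v$, that $M\geq1$, and that $d(I)\leq Mu^{s-|I|}$ whenever $|I|\leq s$.

Then $J$ is a linear combination of a family $\Q$ of cliques, using at most $v^\epsilon u$ vertices outside $X$, such that
\begin{itemize}[nosep]
\item[(i)] each $I\subseteq X$ lies in at most $v^\epsilon d(I)$ members of $\Q$; and
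\item[(ii)] each set $I$ with $|I|\leq s$ lies in at most $v^\epsilon Mu^{s-|I|}$ members of $\Q$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $s$, and may assume that $J\neq0$. If $s=0$, take one clique of new vertices. Now let $s\geq1$, put $\gamma=\epsilon/(3t)$, and let $\eta$ be sufficiently small in terms of $t$ and $\epsilon$. We apply the inductive hypothesis with $\eta$ in place of $\epsilon$.

We first describe a \emph{move}, which subtracts cliques from $J$ until it is supported on new vertices. It has stages $j=s,s-1,\ldots,1$. At the start of stage $j$, no edge in the support of the current vector has more than $j$ vertices in $X$. Let $d_j$ be its degree function, and let $M_j\geq1$ satisfy $d_j(I)\leq M_ju^{s-|I|}$ for $|I|\leq s$. Initially $M_s=M$.

Take a new set $Y_j$ of $\lceil v^{2\eta}u\rceil$ vertices. For each $j$-set $S\subseteq X$, the \emph{link} of $S$ is the vector obtained by deleting $S$ from the edges that contain it. It is divisible of strength $s-j$ and is supported outside $X$. It satisfies the hypothesis of the lemma with parameters $u$ and $M_j$. Let $\Q_S$ be the family given by induction. Map its additional vertices into $Y_j$ by a uniformly random injection, independently for each $S$. Add $S$ to each of its cliques and subtract the corresponding combination. This cancels the link of $S$, and otherwise changes only edges with fewer than $j$ vertices in $X$.

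By (i) for the links, a set $I\subseteq X$ lies in at most
\[\sum_{S\supseteq I}v^\eta d_j(S)\leq v^\eta d_j(I)\]
of the cliques of this stage. Now let $I$ be any set with $|I|\leq s$, and put $I_1=I\cap Y_j$ and $I_0=I\setminus I_1$. The image of a given clique contains $I_1$ with probability at most $u^{-|I_1|}$. So, by (i) for the links, the expected number of cliques of this stage that contain $I$ is at most
\[v^\eta d_j(I_0)u^{-|I_1|}\leq v^\eta M_ju^{s-|I|}.\]
By (ii) for the links, a single $S$ contributes at most
\[v^\eta M_ju^{\max(s-j-|I\setminus X|,\,0)}\leq v^\eta M_ju^{s-|I|},\]
since it contributes nothing unless $|I\cap X|\leq j$. By \eqref{eq:chern}, we can choose the injections so that every such $I$ lies in at most $v^\eta M_ju^{s-|I|}\log^2v$ of these cliques. Hence we may take $M_{j-1}=v^{2\eta}M_j$, and $d_{j-1}(I)\leq v^{2\eta}d_j(I)$ for $I\subseteq X$.

So the cliques of a whole move satisfy (i) and (ii) with $v^{O(\eta)}$ in place of $v^\epsilon$. The resulting vector is divisible and is supported on at most $v^{3\eta}u$ new vertices. The size of its support has grown by a factor of at most $v^{O(\eta)}$.

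Let $u_l=\max(1,uv^{-l\gamma})$. Make successive moves with parameters $u_0,u_1,\ldots$, stopping after the first move with $u_l=1$. There are at most $2+1/\gamma$ moves. For $l\geq1$, the vector before move $l$ is supported on at most $v^{3\eta+\gamma}u_l$ vertices, so it satisfies the hypothesis with $M=v^{t(3\eta+\gamma)}$.

The final vector is supported on at most $v^{3\eta}$ vertices. After adding $k+t$ more, it is a combination of cliques by Lemma~\ref{lem:int}(a). Only $v^{O(\eta)}$ cliques are needed, because a minimal generating set of a finite group $G$ has at most $\log_2|G|$ elements.

Let $\Q$ consist of all the cliques used. Only those of the first move meet $X$, and $|\Q|\leq v^{O(\eta/\gamma)}d(\emptyset)$. Each later move contributes at most $v^{t\gamma+O(\eta)}u^{s-|I|}$ to the count in (ii). At most $v^{O(\eta)}u$ new vertices are used. The lemma follows for small enough $\eta$.
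\end{proof}

\begin{lemma}\label{lem:signed}
Let $c=1/(10t)$. The vector $J$ of Lemma~\ref{lem:near} is a signed sum $\sum_i\pm K_i$ of cliques in $V$ such that each set $I$ with $|I|\leq t-1$ lies in at most $v^{t-|I|-c}$ of the $K_i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:near}(a), we can apply Lemma~\ref{lem:move} to $J$ modulo $N$ with $s=t$, $M=1$, $u=v^{1-2c}$ and $\epsilon=c/4$. There are fewer than $v$ new vertices, and we identify them with distinct points of $V$, which we call their \emph{twins}.

We must ensure that no clique contains both a point and its twin. Only the first move matters. Fix the twins of its sets $Y_j$ in advance, and choose the injection for each $S$ to avoid the at most $t$ twins of points of $S$. This does not affect the estimates. A clique made for $S$ consists of $S$, vertices of $Y_j$, and vertices that already lie in an edge with $S$ (by Lemma~\ref{lem:move}(i)). So, by induction on the stages, no clique contains a point and its twin. The identification multiplies the bounds in Lemma~\ref{lem:move}(ii) by at most $2^t$.

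Lift the coefficients to $\{0,\ldots,N-1\}$. The difference between $J$ and the resulting combination is $NJ'$ for an integer vector $J'$, and
\[\sum_{e\supseteq I}|J'(e)|\leq k^{O(1)}v^\epsilon u^{t-|I|}\qquad\text{for }|I|\leq t.\]
For each edge $e$, choose independently a uniformly random $(k+t)$-set $Z_e$ with $e\subset Z_e\subseteq V$, and express $NJ'(e)e$ using Lemma~\ref{lem:int}(b). For $|I|\leq t-1$, the expected value of $\sum_{e:I\subseteq Z_e}|J'(e)|$ is at most
\[\sum_{I'\subseteq I}k^{O(1)}v^\epsilon u^{t-|I'|}(2k/v)^{|I\setminus I'|}\leq k^{O(1)}v^\epsilon u^{t-|I|},\]
and each term of the sum is at most $k^{O(1)}v^\epsilon$. By \eqref{eq:chern}, we can choose the $Z_e$ so that each such $I$ lies in at most $k^{O(1)}v^\epsilon u^{t-|I|}\log^2v\leq v^{t-|I|-c}$ cliques in all.
\end{proof}

\section{Absorbing the remainder}\label{sec:absorb}

\begin{proof}[\rm\bf Proof of Theorem~\ref{thm:main}]
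Apply Lemma~\ref{lem:resolve} to the signed sum in Lemma~\ref{lem:signed}. This gives
\begin{equation}\label{eq:total}
(t+1)!\,\mathbf1=\N+\Psi-\Theta.
\end{equation}
The identity is preserved by any map of the new vertices into $V$ that is injective on each clique of $\Psi$ and $\Theta$. We must find such a map and then cancel the cliques in $\Theta$.

By Lemma~\ref{lem:labels}(a), we can choose for each anchor an index $j$ for which it is $\pi_j$-independent. Let $j(K)$ be the index chosen for the anchor of $K\in\Theta$. Map each new vertex to a uniformly random point of $V$. For each $K\in\Theta$, choose its own uniformly random vectors $c_0,\ldots,c_t\in F^n$. Make all these choices independently.

\medskip\noindent\emph{Formal subspaces.}
For each $j$, let $\mathcal F_j$ be the direct sum of $F^n$ and the space whose basis consists of the new vertices and all the symbols $c_i$. Regard an old vertex $x$ as the vector $\pi_j(x)\in F^n$. Our random choices, together with $\pi_j$, define a linear \emph{evaluation} map $\mathcal F_j\to F^n$ that fixes $F^n$. The basis symbols evaluate independently, each taking any given value with probability at most $t/v$. This has two consequences.
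\begin{itemize}[nosep]
\item[(E1)] A nonzero element of $\mathcal F_j$ evaluates to zero with probability at most $t/v$.
\item[(E2)] Let $\E$ be a $t$-dimensional subspace of $\mathcal F_j$, with \emph{fixed part} $D=\E\cap F^n$. Then $\E$ evaluates to a given $t$-dimensional subspace $E$ only if $D\subseteq E$, and does so with probability at most $(tQ^t/v)^{t-\dim D}$.
\end{itemize}
For (E2), take a basis of $\E$ modulo $D$ in reduced echelon form, and condition on the non-pivot symbols.

\medskip\noindent\emph{The trade for a clique.}
Let $K=\{y_1,\ldots,y_k\}\in\Theta$ and $j=j(K)$. The old vertices of $K$ lie in its anchor, so $y_1,\ldots,y_k,c_0,\ldots,c_t$ are linearly independent in $\mathcal F_j$. Take the scalars $\omega_a$ in \eqref{eq:block} from a fixed member of $\D$, and define
\[\psi(a,s)=\omega_a\Big(\sum_{i=0}^{t-1}a^ic_i+(s-a^t)c_t\Big)\qquad(1\leq a\leq k,\ s\in F).\]
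Expand $K$ over $F$, using $y_a$ as the vertex $(a,0)$ and $\psi(a,s)$ as the vertex $(a,s)$ for $s\neq0$. These vectors are distinct and nonzero.

For a monic polynomial $P(x)=x^t+\sum_{i<t}P_ix^i$, put
\begin{align*}
E_P&=\langle c_i+P_ic_t:0\leq i<t\rangle,& Y_P&=\langle y_a:P(a)=0\rangle,\\
U_P&=E_P\oplus Y_P,& W_P&=\langle y_a-\psi(a,0):P(a)=0\rangle.
\end{align*}
We have $\psi(a,P(a))=\omega_a\sum_{i<t}a^i(c_i+P_ic_t)$. So $\beta=\{\psi(a,P(a)):1\leq a\leq k\}$ is a block of some copy of $\D$ in $E_P$. Moreover $U_P=E_P\oplus W_P$, and the high clique $K_P$ has one vertex in each coset $z+W_P$ with $z\in\beta$.

Call the complements of $W_P$ in $U_P$ the \emph{used spaces} of $(K,P)$. Their bases are exactly the edges in $U_P$ that are independent modulo $W_P$. We claim that
\begin{itemize}
\item[$(*)$] there is a multiset of cliques, containing $K_P$, that covers each of these bases exactly $t!$ times and covers no other edge.
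\end{itemize}
Indeed, for each block $B$ of the copy of $\D$ in $E_P$, use polynomials with coefficients in $W_P$ to decompose the complete $k$-partite hypergraph with parts $z+W_P$, $z\in B$. For $B=\beta$, add a fixed function so that $K_P$ is one of the cliques.

\medskip\noindent\emph{The used spaces in $\mathcal F_j$ are distinct.}
First take $P\neq P'$ for the same $K$. Then
\[U_P\cap U_{P'}=(E_P\cap E_{P'})\oplus(Y_P\cap Y_{P'}),\]
and $\dim(E_P\cap E_{P'})<t$. The space $Y_P\cap Y_{P'}$ is spanned by the $y_a$ with $P(a)=P'(a)=0$. Each such $y_a$ is congruent modulo $W_P$ to $\psi(a,0)\in E_P\cap E_{P'}$. So $U_P\cap U_{P'}$ contains no complement of $W_P$.

Now suppose that different cliques $K$ and $K'$ with $j(K)=j(K')$ share a used space. It cannot involve the symbols $c_i$ of either clique, so it is the span of an edge of $K$ and of an edge of $K'$. These edges have the same new vertices, and so $K$ and $K'$ have the same anchor by Lemma~\ref{lem:resolve}(iii). The old vertices of the two edges are subsets of this independent anchor with the same span. Hence the edges are equal, contrary to Lemma~\ref{lem:resolve}(i).

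\medskip\noindent\emph{The random choices.}
Consider the following bad events.
\begin{itemize}[nosep]
\item[(B1)] Two vertices of a clique in $\Psi$ or $\Theta$ have the same image. Or, for some $K\in\Theta$, evaluation is not injective on the span of $c_0,\ldots,c_t$ and some $2t$ vertices of $K$.
\item[(B2)] A used space in $\mathcal F_j$ evaluates to a $j$-spoiled subspace.
\item[(B3)] Two used spaces in $\mathcal F_j$, from different cliques, evaluate to the same $t$-dimensional subspace.
\end{itemize}
We take one event for each clique, used space or pair of used spaces. Each is determined by the $O(k)$ variables belonging to at most two cliques. By Lemma~\ref{lem:resolve}(iv), each variable belongs to $k^{O(1)}$ cliques, and each clique has $Q^{O(1)}$ used spaces.

By (E1), each event (B1) has probability at most $Q^{O(1)}/v$.

The fixed part $D$ of a used space lies in the span of the old vertices of its clique, so $\dim D\leq t-1$. By Lemma~\ref{lem:labels}(b), at most $v^{t-\dim D-1/4}$ $j$-spoiled subspaces contain $D$. So, by (E2), each event (B2) has probability at most $Q^{O(1)}v^{-1/4}$.

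For (B3), fix a used space $\E$. There are $Q^{O(1)}$ used spaces $\E'$ whose clique shares a variable with that of $\E$. As $\E'\neq\E$, a coincidence means that evaluation is not injective on $\E+\E'$. By (E1), this has probability at most $Q^{O(1)}/v$.

The other spaces $\E'$ evaluate independently of $\E$, so we may condition on the value $E$ of $\E$. Let $D\subset E$ have dimension $i\leq t-1$. If $\E'$ has fixed part $D$, then the old vertices of its clique form a $\pi_j$-independent $l$-set whose span contains $D$, where $i\leq l\leq t-1$. There are at most $Q^{O(1)}v^{l-i}$ such sets. By Lemmas~\ref{lem:resolve} and~\ref{lem:signed}, each lies in at most $k^{O(1)}v^{t-l-c}$ cliques of $\Theta$. So at most $Q^{O(1)}v^{t-i-c}$ used spaces have fixed part $D$. Using (E2) and summing over the $Q^{O(1)}$ choices of $D$, the events (B3) that involve $\E$ have total probability at most $Q^{O(1)}v^{-c}$.

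Thus the events sharing a variable with any given event have total probability at most $Q^{O(1)}v^{-c}$. This is less than $\frac14$ when $n$ is at least a large constant. By the Local Lemma, we can avoid all the bad events.

\medskip\noindent\emph{The design.}
Since (B1) is avoided, \eqref{eq:total} is now an identity on $V$. For each $K\in\Theta$, the expansion of $K$ and the statements $(*)$ are also carried faithfully to $V$ by evaluation and $\pi_{j(K)}^{-1}$. For each $j$, the used spaces evaluate to distinct subspaces that are not $j$-spoiled.

By Lemma~\ref{lem:near}(b), $\N$ therefore contains, disjointly for the different pairs $(K,P)$, blocks covering each basis of each used space of $(K,P)$ exactly $t!$ times and covering nothing else. Replace these blocks with the multisets given by $(*)$. The resulting multiset $\N'$ equals $\N$ as a vector, and it contains the multiset of all high cliques $K_P$ for $K\in\Theta$. By \eqref{eq:expand} and \eqref{eq:total},
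\[(t+1)!\,\mathbf1=\Big(\N'-\sum_{K\in\Theta}\sum_{\rm high}K_P\Big)+\Psi+\sum_{K\in\Theta}\sum_{\rm low}K_P.\]
The right side is a multiset of cliques in $V$. It is a $t$-$(v,k,(t+1)!)$ design.
\end{proof}

\section{Concluding remarks}

The factor $\log k$ in the exponent arises only in Lemma~\ref{lem:tile}, where each new coordinate covers a constant proportion of what remains. A tiling of a cyclic group of order $k^{O(1)}$ divisible by $N$ would make the bounds in both theorems polynomial in $k$.

The factor $t!$ in the index arises in Lemma~\ref{lem:bases}, because the group used there contains the permutations of each basis. We do not know how to remove it. It would be very interesting to decide whether designs of index one exist with $v$ quasipolynomial in $k$ for every $t$.

\end{document}
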